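\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Biharmonic submanifolds with constant principal curvatures]
{Biharmonic submanifolds in spheres with parallel mean curvature and constant principal curvatures in its direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the proper biharmonic submanifolds $M^m$ in spheres whose mean curvature vector field $H$ is parallel and whose Weingarten operator $A_H$ has constant eigenvalues. The codimension is arbitrary and completeness is not required. We prove that $A_H$ is parallel when $m\leq 9$, and that in every dimension $m\geq 10$ there are compact examples of codimension two where it is not. In each dimension $|H|$ takes finitely many values, all algebraic. Over all dimensions, the values of $m|H|$ are dense in $[3,\infty)$.
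\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ between Riemannian manifolds is \emph{biharmonic} when it is critical, under compactly supported variations, for the bienergy
$$
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g,\qquad \tau(\phi)=\trace\nabla d\phi
$$
(see \cite{J86}). A non-minimal submanifold with biharmonic inclusion is called \emph{proper biharmonic}. Chen's conjecture predicts that Euclidean spaces contain none, and it was recently confirmed for hypersurfaces \cite{FHY,W1} and for surfaces \cite{W2}. Spheres do contain such submanifolds, and the task there is to classify them.

The first case to understand is that of a submanifold $M^m$ of the unit sphere $\mathbb S^n$ with parallel mean curvature vector field, or \emph{PMC submanifold}. The \emph{standard examples} \cite{CMO02} are the minimal submanifolds of $\mathbb S^{n-1}(1/\sqrt2)$, and the products of two minimal submanifolds, of different dimensions, of spheres of radius $1/\sqrt2$. For all of them $A_H$ is parallel and $m|H|$ is an integer.

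Balmu\c s and Oniciuc \cite{BO12} showed that the mean curvature of a proper biharmonic PMC submanifold avoids the interval $(\frac{m-2}{m},1)$, and that $\nabla A_H=0$ characterizes the standard examples locally. This left two questions (see also \cite{BMO12}): is $A_H$ always parallel, and which values can $|H|$ take? Several natural sources of examples were found to give only standard ones. These include the isoparametric hypersurfaces \cite{IIU} and the products of two minimal orbits of $s$-representations, studied by Ohno \cite{Oh}, who also wrote down the biharmonic equation for a general orbit. Andronic and Nistor \cite{AN} widened the gap for certain extrinsic products.

We study both questions assuming that the eigenvalues of $A_H$ are constant. This is weaker than $\nabla A_H=0$, and it holds for every homogeneous submanifold. For this class we obtain the following.
\begin{itemize}
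\item[(i)] The submanifold is, locally on an open dense set, a product of minimal submanifolds of spheres, isoparametric hypersurfaces and orbits of $s$-representations. Explicit algebraic conditions determine which products occur (Theorem \ref{th:classif}).
\item[(ii)] If $m\leq9$, the submanifold is locally standard (Theorem \ref{th:nine}). For each $m\geq10$ there are compact examples in $\mathbb S^{m+2}$ with $\nabla A_H\neq0$ (Theorem \ref{th:examples}).
\item[(iii)] For fixed $m$ and arbitrary $n$, the possible values of $|H|$ form a finite set of algebraic numbers (Theorem \ref{th:finite}). When $m$ varies, the values of $m|H|$ are dense in $[3,\infty)$ (Theorem \ref{th:dense}).
\end{itemize}
We do not prove that the eigenvalues of $A_H$ are automatically constant. For hypersurfaces, that would be the constant mean curvature case of the classification conjecture in \cite{BMO08}, which this paper leaves open.

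Section 2 collects the facts that we quote, the main one being the rank rigidity theorem for parallel normal fields. Section 3 contains the classification, the examples, the rigidity in low dimensions and the study of the mean curvature, in this order. Throughout, manifolds are smooth and connected.

\section{Preliminaries}

Let $B$ denote the second fundamental form of $M^m$ in $\mathbb S^n$.

\begin{theorem}[\cite{O02,BO12}]\label{th:known}
A PMC submanifold $M^m$ of $\mathbb S^n$ is biharmonic if and only if
\begin{equation}\label{eq:bih}
\trace B(A_H(\cdot),\cdot)=mH.
\end{equation}
If it is proper biharmonic, then $|H|\in(0,1]$, and $|H|=1$ exactly when $M$ is minimal in a hypersphere of radius $1/\sqrt2$. If moreover $\nabla A_H=0$, then $M$ is locally a standard example.
\end{theorem}

From now on, normal bundles and Weingarten operators are taken in the ambient Euclidean space, and $\widetilde B$ is the Euclidean second fundamental form. We use the symmetric operator $Q$ of the normal bundle defined by
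$$
\langle Q\xi,\eta\rangle=\trace(A_\xi A_\eta).
$$
On a $d$-dimensional submanifold of a sphere centered at the origin, the position vector $x$ is a parallel normal field with $A_x=-\Id$. Hence
\begin{equation}\label{eq:Qx}
Qx=-\trace\widetilde B,\qquad \langle Qx,x\rangle=d.
\end{equation}
The submanifold is minimal in that sphere if and only if $Qx$ is a multiple of $x$.

A submanifold is \emph{full} if it lies in no affine hyperplane, and \emph{locally irreducible} if none of its open subsets is an extrinsic product. An \emph{$s$-representation} is the isotropy representation of a semisimple symmetric space. The next theorem is due to Olmos and his collaborators and incorporates Thorbergsson's homogeneity theorem \cite{T91}.

\begin{theorem}[{\cite[\S4.5]{BCO}, \cite{DO04}; see also \cite[Theorem 3.9]{CLO}}]\label{th:rank}
Let $N$ be a full, locally irreducible submanifold of a Euclidean space, contained in a sphere. Suppose that $N$ has a parallel normal field whose Weingarten operator has constant eigenvalues, not all equal. Then $N$ is an open part of an isoparametric hypersurface of the sphere with at least three distinct principal curvatures, or of an orbit of an irreducible $s$-representation.
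\end{theorem}

These two kinds of submanifolds have a common description (see \cite{BCO,CR,Oh}). Let $N^d$ be one of them, scaled to lie in the unit sphere, and let $y\in N$.

For an orbit, let $\mathfrak a$ be a maximal abelian subspace containing $y$, with its irreducible system of roots $\alpha$ and multiplicities $m_\alpha$. For an isoparametric hypersurface with $g\in\{3,4,6\}$ principal curvatures, let $\mathfrak a$ be the normal plane at $y$. The roots are then $2g$ unit vectors at consecutive angles $\pi/g$, and the $m_\alpha$ are the multiplicities of the principal curvatures. In both cases the root reflections generate an irreducible group $W$. Put
$$
\Sigma_y=\{\alpha:\langle\alpha,y\rangle>0\},\qquad n_\alpha=\frac{\alpha}{\langle\alpha,y\rangle},
$$
and let $\nu_0\subset\mathfrak a$ be the fixed space of the stabilizer $W_y$. We call $\dim\nu_0$ the \emph{rank} of $N$.

The tangent space $T_yN$ is an orthogonal sum of subspaces $\mathfrak p_\alpha$, $\alpha\in\Sigma_y$, of dimensions $m_\alpha$. For $\xi\in\mathfrak a$ and a unit vector $X\in\mathfrak p_\alpha$,
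$$
A_\xi X=-\langle n_\alpha,\xi\rangle X,\qquad \widetilde B(X,X)=-n_\alpha .
$$
Each $\xi\in\nu_0$ extends locally to a parallel normal field whose Weingarten operator has constant eigenvalues. The operator $Q$ preserves this space of fields, is positive definite on it, and is given by
\begin{equation}\label{eq:Qroots}
Q\xi=\sum_{\alpha\in\Sigma_y}m_\alpha\langle n_\alpha,\xi\rangle n_\alpha .
\end{equation}

We shall also need the following inequality.

\begin{lemma}[\cite{Ok74}]\label{lem:Okumura}
If $z_1+\dots+z_d=0$ and $V=\sum z_i^2$, then
$$
\Big|\sum z_i^3\Big|\leq\frac{d-2}{\sqrt{d(d-1)}}\,V^{3/2}.
$$
\end{lemma}

\section{Main results}

\subsection{The classification}\quad

We first express \eqref{eq:bih} through $Q$. This is the PMC form of the $2$-type decomposition of biharmonic submanifolds in \cite{BMO08}.

\begin{lemma}\label{lem:split}
Let $0<h<m$. A submanifold $M^m$ of $\mathbb S^n$ is a biharmonic PMC submanifold with $m|H|=h$ if and only if $x=x_-+x_+$, where $x_\pm$ are parallel normal fields with
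$$
Qx_\pm=(m\pm h)x_\pm,\qquad |x_\pm|^2=\tfrac12 .
$$
In this case $mH=h(x_--x_+)$.
\end{lemma}

\begin{proof}
We have $Qx=mx-mH$ and $QH=\trace B(A_H(\cdot),\cdot)-m|H|^2x$. Thus \eqref{eq:bih} is equivalent to $(Q-m)^2x=m^2|H|^2x$. If this holds and $H$ is parallel, take $x_\pm=\frac12(x\mp H/|H|)$. Conversely, such a decomposition gives $mH=(m-Q)x=h(x_--x_+)$, a parallel field of length $h$, and $(Q-m)^2x=h^2x$.
\end{proof}

\begin{definition}
A \emph{block} is a submanifold $N^d$ of a unit sphere, of one of the two kinds in Theorem \ref{th:rank}, whose position vector is a sum $y=y_-+y_+$ of non-zero eigenvectors of $Q$ with eigenvalues $\lambda_-<\lambda_+$. Its \emph{ratio} and \emph{weight} are
$$
\rho=\lambda_+/\lambda_-,\qquad w=\lambda_-|y_-|^2.
$$
\end{definition}

The vectors $y_\pm$ are linear combinations of $y$ and $Qy$, so they belong to $\nu_0$. In particular a block has rank at least two. Conversely, every non-minimal submanifold of rank two of either kind is a block. With $D=\lambda_+-\lambda_-$, equation \eqref{eq:Qx} gives
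\begin{equation}\label{eq:w}
(\rho-1)w=D|y_-|^2=\lambda_+-d,\qquad (\rho+1)w=(\lambda_++\lambda_-)|y_-|^2 .
\end{equation}

The formula in the next lemma is the one behind Cartan's identity for isoparametric hypersurfaces.

\begin{lemma}\label{lem:Cartan}
Let $N$ be of one of the two kinds in Theorem \ref{th:rank}. Let $\xi\in\nu_0$ not be a multiple of $y$, and let $\{e_i\}$ be an orthonormal eigenbasis of $T=-A_\xi$, with eigenvalues $\kappa_i$. Then $T_{ijk}=\langle(\nabla_{e_k}T)e_i,e_j\rangle$ is totally symmetric and vanishes when $\kappa_i=\kappa_j$. For $\kappa_i\neq\kappa_j$,
\begin{equation}\label{eq:Cartan}
\langle\widetilde B(e_i,e_i),\widetilde B(e_j,e_j)\rangle
=2\sum_{\kappa_k\neq\kappa_i,\kappa_j}\frac{T_{ijk}^2}{(\kappa_i-\kappa_k)(\kappa_j-\kappa_k)} .
\end{equation}
Moreover, $\nabla T\neq0$ at every point.
\end{lemma}

\begin{proof}
The symmetry is the Codazzi equation. The eigenvalues of $T$ are constant along geodesics. To first order this gives $T_{ijk}=0$ for $\kappa_i=\kappa_j$, and to second order it gives
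$$
\langle(\nabla^2_{e_j,e_j}T)e_i,e_i\rangle=-2\sum_{\kappa_k\neq\kappa_i}\frac{T_{ijk}^2}{\kappa_i-\kappa_k}.
$$
By the Ricci commutation formula, the left-hand side minus the same expression with $i$ and $j$ interchanged equals $(\kappa_i-\kappa_j)K(e_i,e_j)$, where $K$ is the sectional curvature. The Ricci equation shows that $T$ commutes with all Weingarten operators, so $\widetilde B(e_i,e_j)=0$ when $\kappa_i\ne\kappa_j$. The Gauss equation now yields \eqref{eq:Cartan}.

As $Q$ is positive definite on $\nu_0$, the map $\eta\mapsto A_\eta$ is injective there, so $T$ is not a multiple of $\Id$. Suppose that $\nabla T=0$ at $y$. By \eqref{eq:Cartan}, roots in $\Sigma_y$ with different values of $\langle n_\alpha,\xi\rangle$ are orthogonal. The roots with one given value then span a proper non-zero subspace of $\mathfrak a$, invariant under $W_y$ and under the reflections in $\Sigma_y$. This contradicts the irreducibility of $W$.
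\end{proof}

\begin{theorem}\label{th:classif}
Let $M^m$ be a proper biharmonic PMC submanifold of $\mathbb S^n$ with $h=m|H|<m$, and assume that $A_H$ has constant eigenvalues. Then each point of an open dense subset of $M$ has a neighborhood which is an open part of an extrinsic product
\begin{equation}\label{eq:product}
F_-\times F_+\times r_1N_1\times\dots\times r_sN_s,\qquad s\geq0,
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] $F_\pm$ has dimension $l_\pm\geq0$ and is minimal in a sphere of radius $\sqrt{l_\pm/(m\pm h)}$. It is absent if $l_\pm=0$.
\item[(ii)] Each $N_i$ is a block of ratio $\rho=\frac{m+h}{m-h}$, and $r_i^2=\frac{\lambda_-(N_i)}{m-h}$.
\item[(iii)] The weights satisfy $l_-+w_1+\dots+w_s=\frac{m-h}{2}$.
\end{itemize}
Conversely, every such product of dimension $m$ is a proper biharmonic PMC submanifold of the unit sphere, with $m|H|=h$ and with constant eigenvalues of $A_H$. It has $\nabla A_H=0$ if and only if $s=0$.
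\end{theorem}

\begin{proof}
Inside any non-empty open set of $M$, choose a connected open subset $U$ which is an extrinsic product with the largest possible number of factors of positive dimension. Write
$$
U=\{c\}\times U_1\times\dots\times U_q\subset V_0\oplus V_1\oplus\dots\oplus V_q=\mathbb R^{n+1},
$$
where the sum is orthogonal and $U_i$ is full in $V_i$. By maximality, each $U_i$ is locally irreducible. Since $|x|=1$, the position vector $x_i$ of $U_i$ has constant length.

The operator $Q$ is the direct sum of the operators of the factors and of the zero operator on $V_0$. From $(Q-m)^2x=h^2x$ and $h<m$ we get $c=0$. The components $x_{i,\pm}$ of the fields in Lemma \ref{lem:split} are parallel normal fields of $U_i$, and $Qx_{i,\pm}=(m\pm h)x_{i,\pm}$. Their Weingarten operators are affine functions of the restriction of $A_H$ to $TU_i$, so they have constant eigenvalues.

If $x_{i,\mp}=0$, then $Qx_i=(m\pm h)x_i$. For each sign, let $F_\pm$ be the product of all factors with this property. Then (i) follows from \eqref{eq:Qx}.

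For any other factor, $A_{x_{i,-}}$ and $A_{x_{i,+}}$ are non-zero, mutually orthogonal, and have sum $-\Id$. Neither of them is a multiple of $\Id$, so Theorem \ref{th:rank} applies. A full submanifold lies in at most one sphere, and therefore $U_i$ is an open part of $r_iN_i$ for a block $N_i$ and a number $r_i>0$. Rescaling by $r_i$ divides $Q$ by $r_i^2$, which proves (ii). Finally,
\begin{equation}\label{eq:norm}
|x_-|^2=\frac{l_-+w_1+\dots+w_s}{m-h},
\end{equation}
so (iii) is the condition $|x_-|^2=1/2$.

Conversely, (i) and (ii) give $x=x_-+x_+$, with $x_\pm$ parallel and $Qx_\pm=(m\pm h)x_\pm$. By (iii) and \eqref{eq:norm}, $|x_-|^2=1/2$. The identity $\langle Qx,x\rangle=m$ then gives $|x_+|^2=1/2$. Hence the product lies in the unit sphere and Lemma \ref{lem:split} applies. On $F_\pm$ the operator $A_H$ is a constant multiple of $\Id$. On each block it has constant eigenvalues and, by Lemma \ref{lem:Cartan}, it is not parallel.
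\end{proof}

Conditions (ii) and (iii) can be rewritten as
\begin{equation}\label{eq:mh}
m=(\rho+1)\Big(l_-+\sum w_i\Big),\qquad h=(\rho-1)\Big(l_-+\sum w_i\Big).
\end{equation}

\subsection{Blocks of rank two and examples with $\nabla A_H\neq0$}\quad

Let $N^d$ have rank two and let $\{y,\xi\}$ be an orthonormal basis of $\nu_0$. Denote by $\kappa_a$ the distinct eigenvalues of $T=-A_\xi$, by $E_a$ the eigenspaces and by $m_a$ their dimensions. Set
$$
t=\sum m_a\kappa_a,\qquad S=\sum m_a\kappa_a^2 .
$$
The matrix of $Q$ on $\nu_0$ is $\left(\begin{smallmatrix}d&t\\ t&S\end{smallmatrix}\right)$, so $N$ is a block if and only if $t\neq0$. In this case $D=\sqrt{(S-d)^2+4t^2}<S+d$, and \eqref{eq:w} becomes
\begin{equation}\label{eq:w2}
(\rho-1)w=\frac{D+S-d}{2},\qquad (\rho+1)w=\frac{S+d}{2}\Big(1+\frac{S-d}{D}\Big).
\end{equation}
The parallel submanifolds of $N$ are obtained by moving $y=y(\theta)$ with unit velocity $\xi$ along an arc in $\nu_0$ between two walls. Along it $\kappa_a'=-1-\kappa_a^2$, so
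\begin{equation}\label{eq:t}
t'=-(d+S).
\end{equation}
Thus $t$ takes each real value once, and $S\to\infty$ at both ends of the arc.

\begin{lemma}\label{lem:ranktwo}
If $N^d$ has rank two, then
\begin{equation}\label{eq:sum}
\sum_a m_a^2\kappa_a^2=t^2+2\sum_{a<b}m_am_b .
\end{equation}
Moreover, with $k=\max m_a$ and $j=d-k$,
\begin{equation}\label{eq:Sbound}
k\leq\frac{j(j-1)}2,\qquad S\geq 2j+2+\frac{t^2}{k}.
\end{equation}
\end{lemma}

\begin{proof}
The set of roots contributing to $E_a$ is $W_y$-invariant. So the trace of $\widetilde B$ on $E_a$ lies in $\nu_0$, and it equals $-m_a(y+\kappa_a\xi)$. Sum \eqref{eq:Cartan} over all $i,j$ with $\kappa_i\neq\kappa_j$. The right-hand sides cancel, because the cyclic sum of $1/((\kappa_i-\kappa_k)(\kappa_j-\kappa_k))$ is zero. We obtain $\sum_{a\neq b}m_am_b(1+\kappa_a\kappa_b)=0$, which is \eqref{eq:sum}.

Since $\nabla T\neq0$, there are at least three eigenspaces. Suppose that $m_1=k$ and that $\nabla_XT=0$ for a unit vector $X\in E_1$. Summing \eqref{eq:Cartan} with $e_i=X$ over a basis of $E_b$ gives $1+\kappa_1\kappa_b=0$ for all $b\neq1$, which is impossible for two distinct $\kappa_b$. Hence $X\mapsto\nabla_XT$ is injective on $E_1$. Its values are symmetric forms whose only non-zero blocks are $E_b\times E_c$ with $1,b,c$ distinct. Therefore
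$$
k\leq\sum_{1<b<c}m_bm_c\leq\frac{j(j-1)}{2}.
$$
Now \eqref{eq:sum} gives $kS\geq t^2+2kj+2k$.
\end{proof}

The smallest case is $d=3$, with three simple eigenvalues. It is realized by Cartan's isoparametric hypersurfaces $C_t\subset\mathbb S^4$, the principal orbits of $SO(3)$ on traceless symmetric matrices. Here $S=6+t^2$, so $\lambda_++\lambda_-=9+t^2$ and $\lambda_+\lambda_-=2(9+t^2)$. It follows that $\lambda_+=2(\rho+1)$, and that $\rho$ runs over $(2,\infty)$ as $t$ runs over $(0,\infty)$. From \eqref{eq:w},
\begin{equation}\label{eq:Cartanblock}
w=2+\frac1{\rho-1}\in(2,3),\qquad (\rho+1)w=9+\frac{2(\rho-2)^2}{\rho-1}.
\end{equation}

\begin{theorem}\label{th:examples}
For every $m\geq10$ there is a compact homogeneous proper biharmonic PMC submanifold $M^m\subset\mathbb S^{m+2}$ with $\nabla A_H\neq0$ and
$$
|H|=\frac{m-3+\sqrt{(m-1)(m-9)}}{2m}.
$$
More generally, for each integer $l\geq0$ with $m\geq3l+10$, there is such a submanifold, of codimension at most three, with
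$$
1-\frac{2l+6}{m}<|H|<1-\frac{2l+4}{m}.
$$
\end{theorem}

\begin{proof}
For the blocks $C_t$, the function $(\rho+1)(l+w)$ tends to $3l+9$ as $\rho\to2$ and to infinity as $\rho\to\infty$. Choose $\rho$ so that it equals $m$, and define $h$ by \eqref{eq:mh}. Apply Theorem \ref{th:classif} to this block, taking for $F_-$ and $F_+$ round spheres of dimensions $l$ and $m-l-3$. The product has $|H|=1-2(l+w)/m$, with $2<w<3$. When $l=0$, we have $2\rho^2-(m-1)\rho+m-1=0$ and $h=2\rho-1$, which gives the stated value.
\end{proof}

For $m=10$ the example is
$$
\sqrt{8/15}\;C_t\times\mathbb S^7\big(\sqrt{7/15}\big)\subset\mathbb S^{12},\qquad t^2=\tfrac53,\qquad |H|=\tfrac12 .
$$
There are also examples which are not products.

\begin{proposition}
For $k\geq11$, the action of $SO(2k+1)$ on traceless symmetric matrices has a proper biharmonic PMC orbit in the unit sphere with $\nabla A_H\neq0$.
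\end{proposition}

\begin{proof}
The orbits of $\diag(y_1I_k,y_2I_k,y_3)$, $y_1>y_2>y_3$, have rank two and dimension $d=k^2+2k$. When $y_1-y_2=y_2-y_3$, the vector $\xi$ is proportional to $\diag(I_k,-2I_k,k)$, and
$$
S=\frac{k(5k^2+50k+17)}{4(2k+1)}.
$$
This is less than $d$ for $k\geq11$. Hence $S=d$ at two or more points of the arc, and $t\neq0$ at one of them. There $\lambda_\pm=d\pm|t|$ and $|y_\pm|^2=1/2$, so Lemmas \ref{lem:split} and \ref{lem:Cartan} apply.
\end{proof}

\subsection{Rigidity in dimensions $m\leq9$}\quad

We now show that the dimension bound in Theorem \ref{th:examples} is optimal in our class. By \eqref{eq:mh}, a block $N^d$ occurring in \eqref{eq:product} satisfies
\begin{equation}\label{eq:necessary}
d\leq m,\qquad(\rho+1)w\leq m .
\end{equation}

\begin{lemma}\label{lem:two}
A block of rank two with $d\leq9$ has $(\rho+1)w>9$.
\end{lemma}

\begin{proof}
Suppose that $(\rho+1)w\leq9$. Whenever $S>d$, equation \eqref{eq:w2} and $D<S+d$ give $(\rho+1)w>S$, so $S<9$. We now use \eqref{eq:Sbound}, which forces $j\geq2$.

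If $j\geq4$, then $S\geq10>d$, a contradiction. If $j=3$, then $k\leq3$, $4\leq d\leq6$ and $S\geq8+t^2/3>8$. Hence $S<9$ and $t^2<3$. Since $S-d>2$, we get $(S-d)/D>1/2$, and \eqref{eq:w2} gives $(\rho+1)w>6\cdot\frac32=9$. If $j=2$, then $k=1$ and $d=3$, and \eqref{eq:Cartanblock} gives the contradiction.
\end{proof}

\begin{lemma}\label{lem:list}
Let $N^d$ be a block of rank at least three with $d\leq9$. Then all multiplicities $m_\alpha$ equal one, and one of the following holds:
\begin{itemize}
\item[(a)] the root system is $A_3$, $y$ is regular and $d=6$;
\item[(b)] the root system is $B_3$ or $C_3$, $y$ is regular and $d=9$;
\item[(c)] the root system is $A_4$, $y$ lies on exactly one wall and $d=9$.
\end{itemize}
\end{lemma}

\begin{proof}
The block is an orbit. Let $R=\dim\mathfrak a$, and choose simple roots for which $y$ is dominant. At least three of them lie in $\Sigma_y$. The sum of the simple roots along a path in the Dynkin diagram is a root. There are $3R-3$ paths, including those with one vertex, having an end at one of three given vertices. Hence $d\geq3R-3$, and $R\leq4$.

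If $R=3$, then $y$ is regular. The systems $A_3$, $B_3$, $C_3$, $BC_3$ have $6$, $9$, $9$, $12$ positive roots, and all roots of $A_3$ have the same multiplicity. This gives (a) or (b). If $R=4$, the nine path sums exhaust $\Sigma_y$ and have multiplicity one. The highest root belongs to $\Sigma_y$, so it is a path sum, and the system is $A_4$. As $A_4$ has ten positive roots, (c) follows.
\end{proof}

To exclude these three cases we combine a Simons-type identity with a cubic estimate, as in \cite{AdC94,BO12}. The additional ingredient is a lower bound obtained from the planes of the root system.

\begin{lemma}\label{lem:energy}
Let $N$ be a block as in Lemma \ref{lem:list}. For $\alpha\in\Sigma_y$ put $\kappa_\alpha=\langle n_\alpha,y_-\rangle$ and $z_\alpha=\kappa_\alpha-w/d$, and let
$$
V=\sum z_\alpha^2,\qquad
\mathcal E=-\sum_{\{\alpha,\beta\}\subset\Sigma_y}\langle n_\alpha,n_\beta\rangle(z_\alpha-z_\beta)^2 .
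$$
Then $\sum z_\alpha=0$, $V=w(d-w)/d>0$, and
\begin{equation}\label{eq:E1}
\mathcal E=D\Big(\sum z_\alpha^3+\Big(\frac{2w}{d}-1\Big)V\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:E2}
\mathcal E=\sum_\Pi\frac{g_\Pi-2}{|y_\Pi|^2}\sum_{\{\alpha,\beta\}\subset\Sigma_y\cap\Pi}(z_\alpha-z_\beta)^2 .
\end{equation}
Here $\Pi$ runs over the planes spanned by roots and containing no root orthogonal to $y$, $g_\Pi$ is the number of elements of $\Sigma_y\cap\Pi$, and $y_\Pi$ is the projection of $y$ to $\Pi$. In particular $|y_\Pi|\leq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Qroots}, $\sum\kappa_\alpha=\langle Qy,y_-\rangle=w$ and $\sum\kappa_\alpha^2=\langle Qy_-,y_-\rangle=w$. Also $d-w=\lambda_+|y_+|^2>0$. This proves the first two assertions. Since $Qy=\lambda_+y-Dy_-$,
$$
\mathcal E=|Qy_-|^2-\sum\kappa_\alpha^2\langle n_\alpha,Qy\rangle=D\Big(\sum\kappa_\alpha^3-w\Big).
$$
Substituting $\kappa_\alpha=z_\alpha+w/d$ gives \eqref{eq:E1}.

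For \eqref{eq:E2}, group the pairs according to the plane they span. A plane containing a root orthogonal to $y$ occurs only in case (c). Two elements of $\Sigma_y$ in such a plane are exchanged by $W_y$, so they have the same $z_\alpha$ and contribute nothing.

In any other plane the roots determine $g=g_\Pi$ lines at equal angles. There are numbers $c_\alpha=\cot(\theta+a\pi/g)$, $a=0,\dots,g-1$, such that $\langle n_\alpha,n_\beta\rangle=(1+c_\alpha c_\beta)/|y_\Pi|^2$ and $z_\alpha$ is an affine function of $c_\alpha$. Differentiating $u=\sum c_\alpha=g\cot g\theta$ twice yields
$$
\sum c_\alpha^2=u^2+g(g-1),\qquad \sum c_\alpha^3=u^3+(g^2-1)u .
$$
Therefore, summing over pairs,
$$
\sum(c_\alpha-c_\beta)^2=(g-1)(u^2+g^2),\qquad
\sum c_\alpha c_\beta(c_\alpha-c_\beta)^2=-(g-1)^2(u^2+g^2),
$$
and \eqref{eq:E2} follows.
\end{proof}

\begin{theorem}\label{th:nine}
Let $M^m$, $m\leq9$, be a proper biharmonic PMC submanifold of $\mathbb S^n$ such that $A_H$ has constant eigenvalues. Then $\nabla A_H=0$, and $M$ is locally a standard example.
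\end{theorem}

\begin{proof}
By Theorem \ref{th:known} we may assume that $|H|<1$. It suffices to show that no block occurs in \eqref{eq:product}, since then $\nabla A_H$ vanishes on a dense set, hence everywhere. By \eqref{eq:necessary} and Lemma \ref{lem:two}, such a block would be one of those in Lemma \ref{lem:list}.

\smallskip
\emph{The case $d=6$.} Write $y=(y_1,\dots,y_4)$, with distinct entries, $\sum y_i=0$ and $\sum y_i^2=1$, and set $p_r=\sum y_i^r$. The entries of $y_-$ are the values at the $y_i$ of a polynomial $bX^3+aX^2+\cdots$. For the root $\pm(e_i-e_j)$ we thus have
$$
z_{ij}=a(y_i+y_j)+b(y_i^2+y_iy_j+y_j^2)+\mathrm{const}.
$$
If $\{i,j,k,l\}=\{1,2,3,4\}$, then $z_{ij}-z_{ik}=(y_j-y_k)(a-by_l)$. For the plane $\Pi$ determined by $i,j,k$, the three squared differences of $y_i,y_j,y_k$ add up to $3|y_\Pi|^2$. Equation \eqref{eq:E2} and a direct expansion of $V$ give
$$
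\mathcal E=3\sum_l(a-by_l)^2=12a^2+3b^2,\qquad
V=2a^2+2abp_3+\Big(\frac{11}{24}-\frac{p_4}{2}\Big)b^2 .
$$
Bessel's inequality for the vector $(y_i^2)$ gives $p_4\geq\frac14+p_3^2$, and Lemma \ref{lem:Okumura} gives $p_3^2\leq\frac13$. Hence
\begin{equation}\label{eq:A3}
\frac29\mathcal E-V\geq\frac23\Big(a-\frac32bp_3\Big)^2+\Big(\frac13-p_3^2\Big)b^2\geq0 .
\end{equation}

On the other hand, $1<\rho\leq(9-w)/w$ by \eqref{eq:necessary}. So $w<9/2$ and, by \eqref{eq:w},
$$
D=\Big(1-\frac1\rho\Big)\big(6+(\rho-1)w\big)\leq\frac{(9-2w)(15-2w)}{9-w}.
$$
Lemma \ref{lem:Okumura} also gives
$$
\frac{\sum z_\alpha^3}{V}\leq2\sqrt{\frac{w(6-w)}{45}}\leq\frac w6+\frac{2(6-w)}{15}.
$$
By \eqref{eq:E1} and \eqref{eq:A3}, $\frac92\leq\mathcal E/V\leq D(11w-6)/30$. Consequently
$$
135(9-w)-(9-2w)(15-2w)(11w-6)\leq0 .
$$
With $v=w-\frac52<2$, the left-hand side equals
$$
\tfrac{35}2+27v+222v^2-44v^3\ \geq\ \tfrac{35}2+27v+134v^2>0,
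$$
a contradiction.

\smallskip
\emph{The case $d=9$.} Now $m=9$ and the block is the only factor. Writing $h=9\sin\varphi$ with $0<\varphi<\pi/2$, we have $D=2h$, $w=(9-h)/2$ and $\sqrt V=\frac32\cos\varphi$. Put
$$
\zeta_\alpha=z_\alpha/\sqrt V,\qquad \sigma=\sum\zeta_\alpha^3,\qquad p=\max\zeta_\alpha .
$$
Equation \eqref{eq:E1} reads
$$
\frac{\mathcal E}{V}=27\sigma\sin\varphi\cos\varphi-18\sin^2\varphi\leq9\sqrt{1+\tfrac94\sigma^2}-9 .
$$
Since $\mathcal E\geq0$ by \eqref{eq:E2}, we have $\sigma>0$. From $\sum(p-\zeta_\alpha)(\zeta_\alpha+\frac1{9p})^2\geq0$ we obtain $\sigma\leq p-\frac1{9p}$, so $\sigma^2\leq p^2-\frac19$. The nine numbers $\zeta_\alpha$ have sum zero and sum of squares one, so $p^2\leq\frac89$. Thus
\begin{equation}\label{eq:G}
\frac{\mathcal E}{V}\leq G(p^2)\leq G\big(\tfrac89\big)<6,\qquad\text{where } G(u)=\tfrac92\sqrt{3+9u}-9 .
\end{equation}

In case (b), the vectors $n_\alpha$ are the same for $B_3$ and $C_3$, so we consider $B_3$. Every pair of roots lies in a plane with $g_\Pi\geq3$, except for the pairs $\{e_k,e_i\pm e_j\}$ with $i,j,k$ distinct. The sum of $(z_\alpha-z_\beta)^2$ over all pairs is $9V$. The exceptional pairs lie in three disjoint triples of roots, so they contribute at most $3V$. By \eqref{eq:E2}, $\mathcal E\geq6V$, contrary to \eqref{eq:G}.

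In case (c), number the coordinates so that $y_4=y_5$. For $\{i,j,k\}=\{1,2,3\}$ put $a_k=z_{ij}$ and $b_k=z_{k4}=z_{k5}$. Let $\bar a,\bar b$ be the means of these triples, and let $a',b'\in\mathbb R^3$ be the vectors of deviations from the means. Then $\bar a+2\bar b=0$ and
$$
V=V_0+2|b'|^2,\qquad V_0=2(\bar a-\bar b)^2+|a'|^2 .
$$
By \eqref{eq:E2},
\begin{align*}
\mathcal E&\geq\sum_{i<j}(a_i-a_j)^2+2\sum_{i<j}(b_i-b_j)^2+2\sum_{i\neq k}(a_k-b_i)^2\\
&=3V+3V_0+|a'+2b'|^2\ \geq\ 3V+3V_0 .
\end{align*}
If the maximum of the $z_\alpha$ is some $b_k$, it is attained twice, so $2p^2+\frac47p^2\leq1$. Then $\mathcal E/V\leq G(\frac7{18})<3$, a contradiction.

Otherwise the maximum is some $a_k$. Note that $V_0$ is the sum of the squares of nine numbers with sum zero, namely $a_1,a_2,a_3$ and six copies of $\bar b$. Hence $V_0\geq\frac98p^2V$, and $\mathcal E/V\geq3+\frac{27}8p^2$. But $G(u)-\frac{27}8u$ is increasing on $[0,\frac89]$, and its value at $\frac89$ is $G(\frac89)-3<3$. This contradicts \eqref{eq:G}.
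\end{proof}

\begin{corollary}
A homogeneous proper biharmonic PMC submanifold of dimension $m$ with $\nabla A_H\neq0$ exists in some unit sphere if and only if $m\geq10$.
\end{corollary}

\subsection{The values of the mean curvature}\quad

Blocks come in continuous families, so Theorem \ref{th:classif} does not immediately exclude an interval of values of $|H|$. We show that along such an interval an algebraic function would have to be a Gaussian.

\begin{theorem}\label{th:finite}
For each $m$ there is a finite set $\mathcal H_m$ of algebraic numbers with the following property. If $M^m$ is a proper biharmonic PMC submanifold of a unit sphere of any dimension, and $A_H$ has constant eigenvalues, then $|H|\in\mathcal H_m$.
\end{theorem}

\begin{proof}
Assume that $|H|<1$ and consider a product \eqref{eq:product}. Let $E$ be the orthogonal sum of the spaces $\nu_0$ of its blocks and of the radial lines of $F_\pm$. Then $x\in E$, and by \eqref{eq:Qroots} the restriction of $Q$ to $E$ is
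$$
Q_x\xi=\sum_\alpha m_\alpha\frac{\langle\alpha,\xi\rangle}{\langle\alpha,x\rangle^2}\,\alpha,\qquad\sum_\alpha m_\alpha=m .
$$
Here $\alpha$ runs over the projections to $E$ of the roots in the sets $\Sigma_y$, together with the unit radial vector of $F_\pm$, counted with multiplicity $l_\pm$.

For a block which is an orbit, counting paths as in Lemma \ref{lem:list} gives $\dim\mathfrak a\leq d\leq m$. So for fixed $m$ there are finitely many possible root systems, faces of their chambers and multiplicities. Up to isometry and rescaling of the individual $\alpha$, only finitely many configurations $(E,\alpha,m_\alpha)$ occur. In each of them the $\alpha$ can be taken to have algebraic coordinates in an orthonormal basis.

Fix one configuration. Let $I$ be the set of $h>0$ for which there is an $x\in E$ with
$$
|x|=1,\qquad\langle\alpha,x\rangle>0\ \text{ for all }\alpha,\qquad (Q_x-m)^2x=h^2x .
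$$
By the Tarski--Seidenberg theorem, $I$ is semialgebraic over the real algebraic numbers (see \cite{BCR}). It is therefore enough to show that $I$ contains no interval.

Suppose that it does. Then on a smaller interval there is a smooth semialgebraic choice $h\mapsto x(h)$ of solutions. Let $P(x)=\prod_\alpha\langle\alpha,x\rangle^{m_\alpha}$. We have $\grad\log P=Q_xx$, and the differential of $x\mapsto Q_xx$ is $-Q_x$. Along the curve,
$$
Q_x^2x=2mQ_xx+(h^2-m^2)x,\qquad\text{so}\qquad|Q_xx|^2=m^2+h^2 .
$$
Differentiating the last identity in $h$ and using $\langle x,x'\rangle=0$, we get
$$
h=-\langle Q_x^2x,x'\rangle=-2m\langle Q_xx,x'\rangle=-2m\,\frac{d}{dh}\log P(x(h)).
$$
Thus $P(x(h))=Ce^{-h^2/(4m)}$ with $C>0$. The left-hand side is an algebraic function of $h$ and the right-hand side is not, a contradiction.
\end{proof}

In contrast, the integrality of $m|H|$ enjoyed by the standard examples is lost completely from the value $3$ onwards.

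\begin{theorem}\label{th:dense}
Every non-empty open interval in $[3,\infty)$ contains the number $m|H|$ of some compact homogeneous proper biharmonic PMC submanifold $M^m$ of a unit sphere.
\end{theorem}

\begin{proof}
Consider the orbits of $\diag(y_1,y_2I_k,y_3)$, $y_1>y_2>y_3$, under $SO(k+2)$, in the unit sphere of the traceless symmetric matrices. They have rank two, dimension $d=2k+1$ and multiplicities $k,k,1$.

Measure $\theta$ from the point $y_2=0$, where $t=0$ by symmetry. At that point $y$ is a multiple of the root $e_1-e_{k+2}$, so the eigenvalue belonging to this root is $-\tan\theta$. Equation \eqref{eq:sum} gives
$$
S-d=3+\frac{t^2+(k-1)\tan^2\theta}{k},
$$
and $|\theta|\leq|t|/d$ by \eqref{eq:t}. Hence $S-d\to3$ as $k\to\infty$, uniformly for bounded $t$. By \eqref{eq:w2},
$$
(\rho-1)w\longrightarrow\frac{3+\sqrt{9+4t^2}}{2},\qquad
\frac{(\rho+1)w}{d}\longrightarrow1+\frac{3}{\sqrt{9+4t^2}},
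$$
uniformly on compact subsets of $(0,\infty)$.

Choose a non-degenerate compact interval $J\subset(0,\infty)$ on which the first limit lies in the given open interval. The second limit is non-constant and greater than $1$ on $J$. So for large $k$ there is a $t\in J$ at which $(\rho+1)w$ is an integer $m>d$. By \eqref{eq:mh} and Theorem \ref{th:classif}, the product of the rescaled block with a round sphere $F_+$ of dimension $m-d$ is a proper biharmonic PMC submanifold with $m|H|=(\rho-1)w$. For large $k$ this number lies in the given interval.
\end{proof}

\begin{remark}
Theorems \ref{th:examples} and \ref{th:dense} are existence results, so they apply to the class of all proper biharmonic PMC submanifolds. We do not know whether Theorems \ref{th:nine} and \ref{th:finite} remain true without the assumption on the eigenvalues of $A_H$, nor whether $m|H|\leq3$ forces $\nabla A_H=0$.
\end{remark}

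\end{document}
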